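# Extremal k-gons in linear time, via Monge searching in any fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a convex $n$-gon. For every fixed $k$, we find the largest inscribed $k$-gon, the smallest enclosing $k$-gon and the smallest all-flush $k$-gon of $P$ in $O(n)$ expected time, for both area and perimeter. For the inscribed and all-flush problems the time is $O(kn)$ for all $k$. This removes the $n\log n$ term from the 1987 bound $O(kn+n\log n)$, and it is new even for the maximum-perimeter triangle. The main tool extends linear-time matrix searching to every fixed dimension $d$: all plane minima of an $n\times\dots\times n$ Monge array can be found in $O(n)$ expected time, improving the bound $O(n\log^{d-2}n)$ of Aggarwal and Park.

## 1. Introduction

Let $P$ be a convex polygon, given by its $n$ vertices in order, with no three collinear. Let $3\le k\le n$. There are three classical extremal problems, each posed for area and for perimeter.

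* **Inscribed:** find a largest convex $k$-gon contained in $P$.
* **All-flush:** find a smallest bounded intersection of $k$ of the $n$ half-planes defining $P$, or report that there is none.
* **Enclosing:** find a smallest convex polygon with at most $k$ sides that contains $P$.

### Previous results

The standard method, due to Boyce, Dobkin, Drysdale and Guibas [6], has two phases. The first finds the best $k$-gon through a prescribed vertex. The second removes that restriction by divide and conquer. With the SMAWK matrix-searching algorithm [1], the phases take $O(kn)$ and $O(n\log n)$ time.

The first phase was improved in [3, 15], and recently to $O(n\log k)$ for Monge weights by Chi and Lian [9]. The second phase has remained at $O(n\log n)$. Jin, Zhu and Luo [12] note that it has not been improved even for $k=3$. Whether the largest inscribed $k$-gon can be found in linear time for constant $k$ is stated as an open problem in [11]. To our knowledge, linear time was known only in the cases listed below, by arguments specific to triangles or quadrilaterals.

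| Problem | Linear time known for | Best bound otherwise | This paper (expected) |
|---|---|---|---|
| Inscribed, area | $k=3$ [8], $k=4$ (see [14]) | $O(kn+n\log n)$ [1] | $O(kn)$ |
| Inscribed, perimeter | no $k\ge3$ | $O(n\log n)$ [1, 9] | $O(kn)$ |
| All-flush, area or perimeter | $k=3$ [11, 12] | $O(kn+n\log n)$ [1, 2, 6] | $O(kn)$ |
| Enclosing, area | $k=3$ [18] | $O(kn+n\log n)$ [2] | $O_k(n)$ |
| Enclosing, perimeter | $k=3$ [5] | polynomial [13] | $O_k(n)$ |

The table omits some improvements to the $kn$ term, which matter only for $k=\Omega(\log n)$.

### New results

All our algorithms are Las Vegas: the answer is always correct, and the expected time bound holds for every input. We use a real RAM with square roots and uniform random integers.

**Theorem 1.** For both area and perimeter:

1. The inscribed and all-flush problems can be solved in $O(kn)$ expected time.
2. For each fixed $k$, the enclosing problem can be solved in $O(n)$ expected time.

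In part 2 the optimal polygon is algebraic over the input. It is returned exactly, in terms of roots of polynomials whose degree depends only on $k$.

Theorem 1 follows from two general results. An *array* is a function $A$ on $L_1\times\dots\times L_d$, where the *axes* $L_j$ are nonempty finite sets of integers. Its *size* is $|A|=\sum_j|L_j|$. The array is *Monge*, or submodular, if
$$A(x\wedge y)+A(x\vee y)\le A(x)+A(y)\qquad\text{for all }x,y,\tag{1}$$
where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. The *plane minima along axis $j$* consist of one minimizer of $A$ subject to $x_j=i$ for each $i\in L_j$. They determine a global minimizer.

For $d=2$, SMAWK finds the plane minima in linear time. For fixed $d\ge3$ and axes of length $n$, the best bound we know of is $O(n\log^{d-2}n)$, due to Aggarwal and Park [2].

**Theorem 2.** For $d\ge2$, the plane minima of a $d$-dimensional Monge array $A$ along any axis can be found in $d^{O(d)}|A|$ expected time. The algorithm accesses $A$ only by comparing two entries, at unit cost.

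For fixed $d$, time $\Omega(|A|)$ is necessary just to find the global minimum, since every separable array $\sum_j a_j(x_j)$ is Monge.

Call $A$ *cyclic* if $A(x)=C_1(x_1,x_2)+\dots+C_d(x_d,x_1)$, where each $C_j$ is a Monge matrix whose entries can be evaluated in constant time. A cyclic array is Monge.

**Theorem 3.** A minimizer of a cyclic array $A$ of dimension $d\ge2$ can be found in $O(d\,|A|)$ expected time.

### The idea

Divide and conquer scans all the other axes at each of its $\log n$ levels. We instead halve the axes one at a time, using random samples, and then restore them in reverse order.

The current plane minima form a chain that divides the array into strips. A restored index can be processed by lower-dimensional searches, of total size proportional to the size of the strips it destroys. The strips may be very unequal, but their total size does not depend on the sample. So the size destroyed equals the size created, and the size created is easy to bound.

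We use monotonicity of minimizers (Topkis [17]), sampling with conflicts (Clarkson and Shor [10]), backwards analysis (see Seidel [16]) and interleaving (Boyce et al. [6]). Chan [7] used randomization for a different Monge problem, searching partial matrices in two dimensions.

## 2. Preliminaries

We allow array values in $\mathbb R^q$, for constant $q$, with componentwise addition and the lexicographic order. Theorems 2 and 3 are proved in this generality. A *subarray* is obtained by replacing each axis with a nonempty subset. Subarrays of Monge arrays are Monge.

**Ties.** Replace $A(x)$ by $(A(x),\,x_1+\dots+x_d)$, which preserves (1). Every subarray then has a unique minimizer. Indeed, if $x$ and $y$ are minimizers, then by (1) so is $x\wedge y$. All three have the same coordinate sum, so $x=x\wedge y=y$. We assume this uniqueness in Sections 2–4.

Fix an axis $j\ne1$. Let $M(i)$ be the minimizer subject to $x_1=i$. Let $M(i,v)$ be the minimizer subject to $x_1=i$ and $x_j=v$, and put $g(i,v)=A(M(i,v))$.

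**Lemma 4.** If $i\le i'$ and $v\le v'$, then:

(a) $M(i)\le M(i')$ and $M(i,v)\le M(i',v')$ coordinatewise;

(b) $g(i,v)+g(i',v')\le g(i,v')+g(i',v)$.

*Proof.* (a) Let $x=M(i,v)$ and $y=M(i',v')$. Then $x\wedge y$ satisfies the constraints defining $x$, and $x\vee y$ satisfies those defining $y$. Thus $A(x\vee y)\ge A(y)$, and (1) gives $A(x\wedge y)\le A(x)$. By uniqueness, $x\wedge y=x$. The proof for $M(i)$ is the same.

(b) Apply (1) to $M(i,v')$ and $M(i',v)$. On axes $1$ and $j$, their meet has coordinates $(i,v)$ and their join has coordinates $(i',v')$. ∎

**Slice queries.** A *slice query* specifies a subarray in which one axis has a single element. It asks for the plane minima of that subarray along another axis. The size of the query is the size of the subarray.

The minima are returned as *handles*. Two handles can be compared by value in constant time, and a handle can be expanded into its tuple in $O(d)$ time.

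## 3. Reduction to slice queries

Call the elements of axis 1 *rows*, and number them $1,\dots,m$. Put
$$W=|A|+dm .$$

**Proposition 5.** For $d\ge2$, the plane minima of a Monge array along axis 1 can be computed with slice queries of expected total size $O(dW)$, plus $O(dW)$ expected time.

### 3.1 Strips

Let $Q_1\le\dots\le Q_m$ be tuples, where $Q_i$ lies in row $i$. Let $Q_0$ and $Q_{m+1}$ be the least and greatest tuples of $A$. For $a<b$, let $B[a,b]$ be the subarray of all tuples $x$ of $A$ with $Q_a\le x\le Q_b$.

*Strip $h$* is $B[h,h+1]$, for $0\le h\le m$. Denote its size by $w_h$. Summing over the strips, the contribution of axis $j$ telescopes to $(|L_j|-1)+(m+1)$. Therefore
$$\sum_{h=0}^m w_h=W,\qquad |B[a,b]|\le w_a+\dots+w_{b-1}.\tag{2}$$
The first identity holds for every such chain. The positions of all coordinates of the $Q_i$ in their axes, and all the $w_h$, can be found by merging in $O(W)$ time.

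**Lemma 6.** Given $M(i)$ for all odd $i$, all plane minima can be found with slice queries of total size at most $W$, plus $O(W)$ time.

*Proof.* Consider the chain $Q_i=M(i)$. For even $i$, the subarray $B[i-1,i+1]$ is known, and it contains $M(i)$ by Lemma 4(a). Query its slice $x_1=i$ along axis 2 and take the best answer. By (2), the total size is at most $W$. ∎

### 3.2 Restoring a sampled axis

The next lemma is the main step.

**Lemma 7.** Let $j\ne1$, and let $R$ be a uniformly random subset of $L_j$ with $\lceil |L_j|/2\rceil$ elements. Suppose we are given the plane minima $Q_1,\dots,Q_m$ along axis 1 of the subarray in which $L_j$ is replaced by $R$. Then those of $A$ can be found with slice queries of expected total size at most $18W$, plus $O(W)$ expected time.

*Proof.* The $Q_i$ form a chain by Lemma 4(a). Define strips and their sizes **in the full array $A$**. Let $r_i$ be the $j$-th coordinate of $Q_i$. Then $r_1\le\dots\le r_m$ and $Q_i=M(i,r_i)$.

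For $v\in L_j\setminus R$, say that $v$ *beats* row $i$ if $g(i,v)<g(i,r_i)$. By convention, $v$ never beats $0$ or $m+1$. The *home* of $v$ is the number $\ell\in\{0,\dots,m\}$ of rows $i$ with $r_i<v$.

**Claim 1.** There are $a_v\le\ell<b_v$ in $\{0,\dots,m+1\}$ such that $v$ beats exactly the rows strictly between $a_v$ and $b_v$.

Suppose $v$ beats $i$, and let $i'$ satisfy either $i\le i'\le\ell$ or $\ell<i'\le i$. In the first case $r_{i'}<v$, and in the second $v<r_{i'}$. In both cases Lemma 4(b) gives the first inequality in
$$g(i',v)-g(i',r_{i'})\le g(i,v)-g(i,r_{i'})\le g(i,v)-g(i,r_i)<0 .$$
The second inequality holds because $r_i$ is the best element of $R$ for row $i$. So $v$ beats $i'$, which proves the claim.

**Claim 2.** If $a\le\ell<b$ and $i$ is a row with $a\le i\le b$, then $M(i,v)$ lies in $B[a,b]$.

If $a\ge1$, then $r_a<v$, so $Q_a=M(a,r_a)\le M(i,v)$ by Lemma 4(a). For $a=0$ this lower bound is trivial. The upper bound is symmetric.

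**The algorithm.**

1. For each strip $h$ and each row $i\in\{h,h+1\}$, query the slice $x_1=i$ of that strip along axis $j$. By Claim 2, this tells us for each $v\notin R$ with home $\ell$ whether $v$ beats $\ell$ or $\ell+1$. Discard $v$ if it beats neither. By Claim 1, a discarded $v$ beats no row.

2. For each remaining $v$, with home $\ell$, try $t=w_\ell,2w_\ell,4w_\ell,\dots$ in turn.
   * Take the least $a\in\{0,\dots,\ell\}$ with $w_a+\dots+w_\ell\le t$.
   * Take the greatest $b\in\{\ell+1,\dots,m+1\}$ with $w_\ell+\dots+w_{b-1}\le t$.
   * Query the slice $x_j=v$ of $B[a,b]$ along axis 1. By Claim 2, this returns $M(i,v)$ for all rows $i$ with $a\le i\le b$.
   * Stop if $v$ beats neither $a$ nor $b$.

3. For each row $i$, output the best among $Q_i$ and the answers $M(i,v)$ found in step 2.

By Claim 1, step 2 finds $M(i,v)$ whenever $v$ beats $i$. Hence the output is correct.

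**Cost for a fixed sample.** The queries of step 1 have total size at most $2W$.

Let $D(R,v)$ be the sum of $w_h$ over all $h$ such that $v$ beats $h$ or $h+1$. If $v$ reaches step 2, then Claim 1 gives
$$D(R,v)=w_{a_v}+\dots+w_{b_v-1}\ge w_\ell .$$
Once $t\ge D(R,v)$, we have $a\le a_v$ and $b\ge b_v$, so the search stops. The last value of $t$ is therefore less than $2D(R,v)$. Each query has size at most $2t$ by (2), so the queries for $v$ have total size at most $8D(R,v)$.

Finding $a$ and $b$ by scanning takes $O(b-a)$ time, which is at most proportional to the size of the query. Only the $m$ winning handles are expanded. The time outside the queries is thus $O(W)$ plus a constant times their total size. It remains to prove
$$\mathbb E\sum_{v\in L_j\setminus R}D(R,v)\le 2W.\tag{3}$$

**Proof of (3).** For any nonempty $S\subseteq L_j$, let $Q_i^S$ be the plane minima with axis $j$ restricted to $S$. Let $w_h^S$ be the corresponding strip sizes, again measured in the full array. For $v\in S$, let $J(S,v)$ be the set of strips $h$ such that $Q_i^S$ has $j$-th coordinate $v$ for some row $i\in\{h,h+1\}\cap\{1,\dots,m\}$.

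Take $v\notin R$ and $S=R\cup\{v\}$. Then $v$ beats $i$ exactly when $Q_i^S$ has $j$-th coordinate $v$. For all other rows, $Q_i^S=Q_i^R$. Hence $w_h^S=w_h^R$ for every $h\notin J(S,v)$. By (2), both families of strip sizes sum to $W$. Subtracting their common terms gives
$$D(R,v)=\sum_{h\in J(S,v)}w_h^R=\sum_{h\in J(S,v)}w_h^S .$$

For fixed $S$, each strip belongs to $J(S,v)$ for at most two elements $v$. Put $N=|L_j|$ and $s=\lceil N/2\rceil$. Then
$$\sum_{|R|=s}\ \sum_{v\notin R}D(R,v)=\sum_{|S|=s+1}\ \sum_{v\in S}\ \sum_{h\in J(S,v)}w_h^S\le 2W\binom N{s+1}\le2W\binom Ns .$$
This proves (3). The expected total size of the queries is at most $2W+8\cdot2W=18W$. ∎

### 3.3 Proof of Proposition 5

Shrink the array in $T=\lceil\log_2m\rceil$ rounds. In each round, first keep only the odd-numbered elements of the current axis 1. Then, for $j=2,\dots,d$ in turn, replace axis $j$ by a uniformly random subset of half its size, rounded up.

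After $T$ rounds only one row remains, and one slice query finds its minimum. Now undo the halvings in reverse order, using Lemma 6 for axis 1 and Lemma 7 for the other axes. Lemma 7 applies because each sample is uniform conditional on the array from which it was drawn.

After $t$ rounds, axis $j$ has $\lceil |L_j|/2^t\rceil$ elements. The parameter $W$ of that array is therefore some $W_t\le W/2^t+2d$. Undoing the next round takes $d$ steps, each of expected cost $O(W_t)$. Since $T+1\le m$,
$$\sum_{t=0}^T W_t\le 2W+2dm\le4W .$$
The expected total query size and the expected additional time, including the sampling, are both $O(dW)$. ∎

## 4. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** We show by induction on $d$ that the expected time is at most $c_d|A|$. In dimension 1 the plane minima are the entries themselves.

In dimension $d$, a slice query is a plane-minima problem for a Monge array of dimension $d-1$. Solve it recursively with fresh randomness. Since $W\le(d+1)|A|$, Proposition 5 gives $c_d=O(d^2)\,(c_{d-1}+d)$. Hence $c_d=d^{O(d)}$. ∎

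For Theorem 3 we use SMAWK [1], which finds all row minima, or all column minima, of a $p\times q$ Monge matrix with $O(p+q)$ evaluations, comparisons and other operations.

**Lemma 8.** A slice query on a cyclic array can be answered in time linear in its size.

*Proof.* The tie-breaking rule keeps the array cyclic: append the component $x_j$ to $C_j(x_j,x_{j+1})$.

Suppose the query fixes $x_p$ and asks for minima along axis $q$. The positions $p$ and $q$ split the cycle into two paths with disjoint interiors. Along the forward path, start with $E_p(x_p)=0$ and compute
$$E_{j+1}(t)=\min_s\,\bigl(E_j(s)+C_j(s,t)\bigr),$$
where $s$ and $t$ range over the axes of the subarray. The matrix being minimized is Monge, so SMAWK computes $E_{j+1}$ and predecessor pointers in time linear in the lengths of the two axes. Treat the backward path in the same way, using the transposed matrices.

For each index on axis $q$, the sum of the two path values is the value of the plane minimum. This sum and the two pointers form a handle. ∎

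**Proof of Theorem 3.** Rotate the cycle so that axis 1 is a shortest axis. Then $dm\le|A|$, so $W\le2|A|$. Apply Proposition 5 and Lemma 8, and return the best plane minimum. ∎

## 5. Costs on a band

The geometric costs satisfy the Monge inequality only on part of their domain. Since a random sample may contain no feasible polygon, we extend these costs to the whole domain.

Let $X\subseteq\mathbb R$. A *band* is given by two functions $\lambda,\mu$ on $X^2$, each of the form $f(t)-e(s)$ with $e$ and $f$ strictly increasing. The pair $(s,t)$ is *admissible* if $\lambda(s,t)\ge0\ge\mu(s,t)$. A function $c:X^2\to\mathbb R$ is *Monge on the band* if
$$c(s,t)+c(s',t')\le c(s,t')+c(s',t)\tag{4}$$
whenever $s<s'$, $t<t'$, $\lambda(s',t)\ge0$ and $\mu(s,t')\le0$. These conditions make all four pairs admissible, so the other values of $c$ are unrestricted.

**Lemma 9.** If $c$ is Monge on the band, then
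$$\hat c=\bigl(\min(\lambda,0)^2,\ \max(\mu,0)^2,\ c\bigr)$$
satisfies (4), in the lexicographic order, for all $s<s'$ and $t<t'$.

*Proof.* The numbers $\lambda(s,t)$ and $\lambda(s',t')$ lie strictly inside the interval $[\lambda(s',t),\lambda(s,t')]$, and their sum equals the sum of its endpoints. The function $\min(z,0)^2$ is convex, so the first component satisfies (4). The inequality is strict unless that function is affine on the interval, that is, unless $\lambda(s',t)\ge0$.

Likewise the second component satisfies (4), strictly unless $\mu(s,t')\le0$. If both hold with equality, the third component satisfies (4) by hypothesis. ∎

**Proposition 10.** Let $2\le k\le n$, $X=\mathbb Z$ and $\lambda(s,t)=t-s-1$. Suppose that $c$ is Monge on the band. Suppose also that $c$ and $\mu$ are invariant under $(s,t)\mapsto(s+n,t+n)$ and can be evaluated in constant time. Then in $O(kn)$ expected time we can minimize
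$$\sum_{j=0}^{k-1}c(x_j,x_{j+1}),\qquad x_k=x_0+n,$$
subject to all pairs $(x_j,x_{j+1})$ being admissible, or report that this is infeasible.

*Proof.* For $x=(x_0,\dots,x_{k-1})\in\mathbb Z^k$, put $F(x)=\sum_j\hat c(x_j,x_{j+1})$. By Lemma 9, $F$ satisfies (1). It is invariant under the shift $\sigma x=(x_1,\dots,x_{k-1},x_0+n)$, which is a bijection of $\mathbb Z^k$.

The first component of $F$ vanishes exactly on the *increasing* tuples, those with $x_0<\dots<x_k$. Such tuples exist, and there are finitely many up to shifts. So $F$ has a minimizer, and every minimizer is increasing. The first two components both vanish exactly on the feasible tuples. It therefore suffices to minimize $F$.

Let $a$ minimize $F$ subject to $x_0=0$. This tuple is also increasing, so Lemma 8, applied to $\{0\}\times\{1,\dots,n-1\}^{k-1}$, finds it in $O(kn)$ time. Its shift $\sigma a$ minimizes $F$ subject to $x_{k-1}=n$, and $a\le\sigma a$.

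We now use the interleaving argument of [6]. Take a global minimizer $y$, shifted so that $y_0\ge0$ and $y_{k-1}\le n$.

* The tuple $y\wedge a$ has first coordinate $0$, so $F(y\wedge a)\ge F(a)$. By (1), $y'=y\vee a$ is a global minimizer.
* The tuple $y'\vee\sigma a$ has last coordinate $n$, so $F(y'\vee\sigma a)\ge F(\sigma a)$. By (1), $y'\wedge\sigma a$ is a global minimizer.

This last minimizer lies between $a$ and $\sigma a$. The restriction of $F$ to that box is a cyclic array of dimension $k$ and size $n+k\le2n$. Theorem 3 minimizes it in $O(kn)$ expected time. ∎

## 6. Proof of Theorem 1

Place the origin in the interior of $P$. List the vertices counterclockwise as $p_s$, for $s\in\mathbb Z$, with $p_{s+n}=p_s$. Write $u_\theta=(\cos\theta,\sin\theta)$ and $u_\theta^\perp=u_{\theta+\pi/2}$. Let $\nu_s$ be the angle of the outer normal of the edge $p_sp_{s+1}$, chosen strictly increasing with $\nu_{s+n}=\nu_s+2\pi$.

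To avoid computing angles, we use
$$\tau(\theta)=\int_0^\theta|\sin z|\,dz .$$
This function is strictly increasing, satisfies $\tau(\theta+\pi)=\tau(\theta)+2$, and equals $1-\cos\theta$ on $[0,\pi]$. Thus the numbers $\tau(\nu_s)$ can be read off from the unit normals in linear time.

### 6.1 Inscribed polygons

For both measures, some optimal polygon has $k$ distinct vertices of $P$ as its corners [6]. This is because the area and perimeter of a convex hull are convex functions of each point and are monotone under inclusion.

**Perimeter.** Take $c(s,t)=-|p_t-p_s|$ and $\mu(s,t)=t-s-(n-1)$. Every increasing tuple is feasible. Inequality (4) is required only for $s<s'<t<t'<s+n$. It then says that the diagonals of a convex quadrilateral have total length at least that of two opposite sides. Proposition 10 applies.

**Area.** Take
$$c(s,t)=-\tfrac12\det(p_s,p_t),\qquad \mu(s,t)=\tau(\nu_{t-1})-\tau(\nu_s)-2 .$$
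The cost of an increasing tuple is minus the area of its polygon. A pair $s<t$ is admissible when $\nu_{t-1}-\nu_s\le\pi$.

The right side of (4) minus the left side is
$$\tfrac12\det(p_{s'}-p_s,\ p_{t'}-p_t)=\tfrac12\sum_{a=s}^{s'-1}\ \sum_{b=t}^{t'-1}\det(p_{a+1}-p_a,\ p_{b+1}-p_b).$$
On the band, every term has $0<\nu_b-\nu_a\le\pi$ and is therefore nonnegative.

It remains to check that an optimal polygon, with corners $q_j=p_{x_j}$, is feasible. Put $d_j=q_{j+1}-q_{j-1}$. The line through $q_j$ parallel to $d_j$ supports $P$. Otherwise a vertex between $q_{j-1}$ and $q_{j+1}$ would be farther from their chord than $q_j$, and substituting it would increase the area. So the outer normal of this line has an angle $\phi_j\in[\nu_{x_j-1},\nu_{x_j}]$, and $0\le\phi_{j+1}-\phi_j\le2\pi$.

Moreover, $\det(d_j,d_{j+1})$ is twice the area of $q_{j-1}q_jq_{j+1}q_{j+2}$, which is a triangle if $k=3$. It is therefore positive, so $\sin(\phi_{j+1}-\phi_j)>0$. Hence
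$$\nu_{x_{j+1}-1}-\nu_{x_j}\le\phi_{j+1}-\phi_j<\pi .$$
The optimal polygon is feasible, and Proposition 10 applies.

### 6.2 The cost of a corner

Let $H(\theta)=\max_{p\in P}\langle p,u_\theta\rangle$ be the support function of $P$. Put $\omega=1$ for perimeter and $\omega=H/2$ for area. In both cases $\omega$ is the support function of a convex body.

For $0<\beta-\alpha<\pi$, let $z(\alpha,\beta)$ be the intersection of the supporting lines of $P$ with normals $u_\alpha$ and $u_\beta$. Define
$$\kappa(\alpha,\beta)=\bigl\langle z(\alpha,\beta),\ \omega(\alpha)u_\alpha^\perp-\omega(\beta)u_\beta^\perp\bigr\rangle .$$
With $\delta=\beta-\alpha$, solving for $z$ gives
$$\kappa(\alpha,\beta)=\begin{cases}(H(\alpha)+H(\beta))\tan\frac\delta2&\text{for perimeter},\\[4pt] \dfrac{H(\alpha)^2+H(\beta)^2}{2}\tan\frac\delta2-\dfrac{(H(\alpha)-H(\beta))^2}{2\sin\delta}&\text{for area}.\end{cases}\tag{5}$$
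Since $H$ is Lipschitz, setting $\kappa(\alpha,\alpha)=0$ extends $\kappa$ continuously.

Suppose $\theta_0\le\dots\le\theta_k=\theta_0+2\pi$, and let
$$\Pi(\theta)=\{y:\langle y,u_{\theta_j}\rangle\le H(\theta_j)\text{ for all }j\}.$$
This set is bounded exactly when all gaps $\theta_{j+1}-\theta_j$ are less than $\pi$. In that case its perimeter or area equals
$$\sum_{j=0}^{k-1}\kappa(\theta_j,\theta_{j+1}).\tag{6}$$
To see this, delete repeated angles and collect the terms containing $\omega(\theta_j)$. Its coefficient is the length of the side with normal $u_{\theta_j}$.

**Lemma 11.** If $\alpha<\alpha'\le\beta<\beta'<\alpha+\pi$, then
$$\kappa(\alpha,\beta)+\kappa(\alpha',\beta')\le\kappa(\alpha,\beta')+\kappa(\alpha',\beta).$$

*Proof.* By continuity, assume $\alpha'<\beta$. Every support function $\psi$ has the following property.

$(*)$ If $\gamma_1<\gamma<\gamma_2<\gamma_1+\pi$ and $\langle y,u_{\gamma_i}\rangle=\psi(\gamma_i)$ for $i=1,2$, then $\langle y,u_\gamma\rangle\ge\psi(\gamma)$.

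This holds because $u_\gamma$ is a positive combination of $u_{\gamma_1}$ and $u_{\gamma_2}$.

Define real numbers $\xi,\xi',\eta,\eta'$ by
$$\begin{aligned}z(\alpha,\beta')-z(\alpha,\beta)&=\xi\,u_\alpha^\perp,& z(\alpha',\beta')-z(\alpha,\beta')&=\eta'u_{\beta'}^\perp,\\ z(\alpha',\beta)-z(\alpha,\beta)&=\eta\,u_\beta^\perp,& z(\alpha',\beta')-z(\alpha',\beta)&=\xi'u_{\alpha'}^\perp.\end{aligned}$$
Take the inner product of the equation for $\eta$ with $u_{\alpha'}$, and of the equation for $\xi'$ with $u_\beta$. Property $(*)$ for $H$ gives $\eta\ge0$ and $\xi'\ge0$.

The two rows of equations have the same sum. Rotating by a right angle gives
$$\xi u_\alpha+\eta'u_{\beta'}=\xi'u_{\alpha'}+\eta u_\beta .$$
Choose $y$ with $\langle y,u_\alpha\rangle=\omega(\alpha)$ and $\langle y,u_{\beta'}\rangle=\omega(\beta')$. Taking the inner product with $y$ and using $(*)$ for $\omega$, we obtain
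$$\xi\,\omega(\alpha)+\eta'\omega(\beta')-\xi'\omega(\alpha')-\eta\,\omega(\beta)\ge0 .$$
By the definition of $\kappa$, the left side equals $\kappa(\alpha,\beta')+\kappa(\alpha',\beta)-\kappa(\alpha,\beta)-\kappa(\alpha',\beta')$. ∎

### 6.3 All-flush polygons

Let $\varepsilon$ be the least positive value of $2-\tau(\nu_t)+\tau(\nu_s)$. A scan with two pointers finds it in $O(n)$ time. Put
$$\mu(s,t)=\tau(\nu_t)-\tau(\nu_s)-2+\varepsilon .$$
Then $(s,t)$ is admissible exactly when $0<\nu_t-\nu_s<\pi$.

Let $c(s,t)=\kappa(\nu_s,\nu_t)$ on admissible pairs, and $c(s,t)=0$ elsewhere. By Lemma 11, $c$ is Monge on the band. Feasible tuples correspond to bounded all-flush $k$-gons, and by (6) their cost is the required measure. Proposition 10 applies. This completes the proof of Theorem 1(1).

### 6.4 Enclosing polygons

Here the normals vary continuously. We divide their range into $O(n)$ intervals and show that the minima over products of intervals form a Monge array.

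**Excluding very sharp corners.** In linear time compute $\rho_0=\min H>0$ and $\rho_1=\max H$. Put
$$\zeta=\frac{\rho_0^2}{3\rho_1^2},\qquad \varepsilon=\frac{\zeta^2}5 .$$
On $X=\mathbb R$, use the band given by $\lambda(\alpha,\beta)=\tau(\beta)-\tau(\alpha)$ and $\mu=\lambda-2+\varepsilon$. Call $\theta\in[0,2\pi]^k$ *feasible* if all pairs $(\theta_j,\theta_{j+1})$ are admissible, where $\theta_k=\theta_0+2\pi$. Each feasible $\theta$ gives an enclosing polygon $\Pi(\theta)$.

Conversely, consider an enclosing convex polygon with at most $k$ sides. We may assume that it is no worse than an equilateral triangle circumscribed about the disk of radius $\rho_1$ centred at the origin. Sort its normals in $[0,2\pi)$, repeating some if necessary, to obtain $\theta$. The polygon contains $\Pi(\theta)$. We show that $\theta$ is feasible.

If $z=z(\alpha,\beta)$ is a corner of $\Pi(\theta)$, then $\Pi(\theta)$ has perimeter at least $2|z|$ and area at least $\rho_0|z|$. The triangle has perimeter $6\sqrt3\,\rho_1$ and area $3\sqrt3\,\rho_1^2$. For either measure it follows that $|z|\le6\rho_1^2/\rho_0$. With $\delta=\beta-\alpha$, we also have
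$$2\rho_0\le\langle z,u_\alpha+u_\beta\rangle\le2|z|\cos\tfrac\delta2\le|z|(\pi-\delta).$$
So $\pi-\delta\ge\zeta$. Since $\zeta\le1/3$,
$$2-\lambda(\alpha,\beta)=\int_\beta^{\alpha+\pi}|\sin t|\,dt\ge2\bigl(1-\cos\tfrac\zeta2\bigr)\ge\varepsilon .$$
Thus $\theta$ is feasible, and it suffices to minimize (6) over feasible tuples.

**The array.** Admissible pairs have $0\le\delta\le\pi-\varepsilon$, and hence $\tan(\delta/2)\le2/\varepsilon$. By (5), they satisfy $\kappa\le K:=2(2\rho_1+\rho_1^2)/\varepsilon$.

Let $c=\kappa$ on admissible pairs and $c=K$ elsewhere. The admissible set is closed, so $c$ is lower semicontinuous. By Lemmas 9 and 11, the function
$$F(\theta)=\sum_{j=0}^{k-1}\hat c(\theta_j,\theta_{j+1})$$
satisfies (1) on $[0,2\pi]^k$. Its first two components are continuous and its third is lower semicontinuous. Minimizing them in turn shows that $F$ attains its minimum on every nonempty compact set. Since feasible tuples exist, a global minimizer of $F$ is feasible and gives an optimal enclosing polygon.

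Cut $[0,2\pi]$ at the edge normals of $P$ and at the multiples of $\pi/2$. This gives at most $n+4$ consecutive closed intervals $I_1,I_2,\dots$. For an index tuple $x$, define
$$I_x=I_{x_0}\times\dots\times I_{x_{k-1}},\qquad A(x)=\min_{\theta\in I_x}F(\theta).$$
If $\theta\in I_x$ and $\theta'\in I_y$, then $\theta\wedge\theta'\in I_{x\wedge y}$ and $\theta\vee\theta'\in I_{x\vee y}$. Applying (1) to minimizers in $I_x$ and $I_y$ shows that $A$ is Monge. It has dimension $k$ and size $O(kn)$.

**Comparing two entries.** Represent an angle by its unit vector. On each interval:

* membership is described by two linear inequalities in that vector;
* $H$ is a linear function of the vector, and $\tau$ is an affine function.

By (5), $\kappa$ is a rational function of the two vectors when $\delta>0$, and it is zero when $\delta=0$. Therefore the statement $A(x)\le A(y)$, which reads
$$\exists\,\theta\in I_x\ \ \forall\,\theta'\in I_y:\quad F(\theta)\le F(\theta'),$$
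is a first-order formula over the reals. Its form depends only on $k$. It has $O(k)$ real parameters, all available after linear preprocessing.

By quantifier elimination over the reals (see [4]), this formula is equivalent to a fixed Boolean combination of polynomial inequalities in its parameters. Two entries can therefore be compared in $O_k(1)$ time.

Theorem 2 now finds an optimal cell $I_x$ in $O_k(n)$ expected time. The minimizers in that cell form a nonempty semialgebraic set of complexity $O_k(1)$. An exact algebraic description of a point in such a set can be computed with $O_k(1)$ operations [4]. This proves Theorem 1(2). ∎

## 7. Limitations and open problems

The algorithms are randomized, and we do not know a deterministic linear bound even for three-dimensional Monge arrays. The bound $O(kn)$ improves on earlier work when $k=o(\log n)$. Whether $O(n\log k)$ time is possible for all $k$ remains open. The constant in Theorem 1(2) comes from Theorem 2 and from quantifier elimination, and we have not tried to make it practical.
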